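\documentclass[12pt]{amsart}
\usepackage{amssymb}
\calclayout
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\kbar}{{\bar k}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\rk}{\operatorname{rank}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Points of Odd Degree on Abelian Surfaces]
{Cubic Points and Points of Odd Degree on Abelian Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
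Let $A$ be an abelian surface of geometric Picard number one over a number
field $k$. For two thirds of the squarefree polarization types we show that
the cubic points of $A$ are Zariski dense, and that so are the $k$-points of
the generalized Kummer fourfold of $A$. The ground field is not extended, and
$A(k)$ may be finite. We also obtain results in every odd degree.
\end{abstract}

\maketitle

\section{Introduction.}

Let $A$ be an abelian surface over a number field $k$. Following Viray and
Vogt \cite{VV}, put
\[
\delta(A/k)=\{n\geq 1 \mid \text{the closed points of degree $n$ are Zariski
dense in $A$}\}.
\]
Whether $1\in\delta(A/k)$ depends on the Mordell--Weil group $A(k)$. The
question considered here is whether every $n\geq 2$ lies in $\delta(A/k)$.
When $A(k)$ is finite, a positive answer requires the rank of $A$ to grow in
an extension of degree $n$.

Denote by $K_{n-1}(A)$ the generalized Kummer variety of dimension $2n-2$,
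which parametrizes the subschemes of $A$ of length $n$ and sum zero. We say
that $A$ has \emph{property $(P_n)$} if
\begin{enumerate}
\item $n\in\delta(A/k)$;
\item $\rk A(L)>\rk A(k)$ for infinitely many extensions $L/k$ of degree $n$
whose Galois closure has group $\Sn$;
\item the $k$-rational points of $K_{n-1}(A)$ are Zariski dense.
\end{enumerate}

Throughout the paper $A$ has \emph{geometric Picard number one}. Thus
$\NS(A_\kbar)=\Z H$ with $H$ ample, and $\End(A_\kbar)=\Z$. If $H^2=2d$ we say
that $A$ is of type $(1,d)$. For odd $n\geq3$, call the pair $(n,d)$
\emph{admissible} if $nd$ is not a square and $y$ is even in every integral
solution of
\[
x^2-nd\,y^2=1.
\]
It is enough to test the fundamental solution. The parity condition is
automatic when $nd\equiv 1,2 \bmod 4$.

We prove the following, in \S6, \S5 and \S7 respectively.

\begin{main}\label{A}
Let $A/k$ be of type $(1,d)$. If $(3,d)$ is admissible, then $A$ has property
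$(P_3)$. The same is true whenever the squarefree part $d_0$ of $d$ satisfies
$d_0\not\equiv1\bmod 4$ and $d_0\neq3$.
\end{main}

\begin{main}\label{B}
Let $A/k$ be of type $(1,d)$, with $A(k)$ infinite. Then $A$ has property
$(P_n)$ whenever $(n,d)$ is admissible. If the squarefree part of $d$ is even,
then $A$ has property $(P_n)$ for every odd $n\geq3$.
\end{main}

\begin{main}\label{C}
Let $n\geq 3$ be odd, and let $d=j(nj+1)$ with $j\geq n/4$ an integer. Then
every $A/k$ of type $(1,d)$ has property $(P_n)$.
\end{main}

These theorems do not answer the question for all abelian surfaces. For $n=3$
they leave out higher Picard number, the case $d_0=3$, and those
$d_0\equiv 1\bmod 4$ for which $(3,d_0)$ is not admissible. For $n>3$ we need
either positive rank or a special polarization type.

The proofs rest on the fact that, for admissible $(n,d)$, the variety
$K_{n-1}(A)$ is birationally a generalized Kummer variety in a second way. We
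descend this second structure to $k$ in \S4. The descent uses the involution
$-1$ of $A$, and this is one reason for taking $n$ odd.

\section{The Principally Polarized Case}

For an elliptic curve, the Riemann--Roch theorem provides maps of every degree
$n\geq2$ to $\P^1$, and their fibres give points of degree $n$. Lemke Oliver
and Thorne \cite{LT} count the $\Sn$-fields in which the rank grows. Fearnley,
Kisilevsky and Kuwata \cite{FKK} study rank growth in cyclic cubic fields
through the rational points of a quotient of the variety of triples with sum
zero.

Berg, Fu, Gazaki, Porzio, Rawson and Vogt \cite{BFGPRV} study the density of
algebraic points on products of curves. They deduce results on $\delta(A/k)$
for surfaces which are $k$-isogenous to principally polarized ones, where
curves of genus at most two are available.

Every abelian surface is isogenous to a principally polarized one over
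$\kbar$. Over $k$ this requires a Galois stable maximal isotropic subgroup in
the kernel of a polarization, and in general there is none. On a surface of
type $(1,d)$ every smooth curve has genus at least $d+1$, so Riemann--Roch on
such curves gives only degrees that grow with $d$. We know of no earlier
density theorem for cubic points which applies to all surfaces of type $(1,d)$
for arbitrarily large squarefree $d$.

The geometry over $\C$ is well understood. Knutsen, Lelli-Chiesa and Mongardi
\cite{KLM} relate $n$-gonal curves on $A$ to rational curves on $K_{n-1}(A)$.
The birational models of $K_{n-1}(A)$ were described by Yanagida and Yoshioka
\cite{YY} and Yoshioka \cite{Yo}, and Mori \cite{Mo} computed the cones of
$K_2(A)$ in terms of Pell equations. Our task is to find, within this
geometry, subvarieties that are rational over $k$.

\section{Points of Degree $n$ and the Generalized Kummer Variety}

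From now on $n\geq3$ is odd and $\kbar\subset\C$. Put
\[
B=B(A)=\Bigl\{(x_1,\dots,x_n)\in A^n \Bigm| \sum x_i=0\Bigr\},\qquad
Y=Y(A)=B/\Sn .
\]
Then $B=A\otimes Q$, where $Q\subset\Z^n$ is the lattice of vectors with sum
zero. Let $X=K_{n-1}(A)$, and let $\pi:X\to Y$ be the Hilbert--Chow morphism.
The variety $X$ is smooth and holomorphic symplectic, and $\pi$ is birational
with a geometrically irreducible exceptional divisor $D$ (see \cite{Be}). The
extension $\kbar(B)/\kbar(X)$ is ramified at $D$, with inertia generated by a
transposition, and at no other prime divisor of $X$. We write $\iota$ for the
involution of $X$ induced by $-1$. It is non-trivial, and it acts trivially on
$H^2$.

A point of $Y(k)$ is a Galois stable cycle $P_1+\dots+P_n$ with sum zero. Call
it \emph{generating} if $P_1,\dots,P_{n-1}$ are linearly independent over
$\Z$. Since $\End(A_\kbar)=\Z$, this means that the multiples of
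$(P_1,\dots,P_n)$ are Zariski dense in $B$. The analogue of the next lemma for
elliptic curves and cyclic cubic fields appears in \cite[\S\S4--5]{FKK}.

\begin{lem}\label{criterion}
Suppose that
\begin{itemize}
\item[$(*)$] for every finite extension $k'/k$ there is a generating point
$P_1+\dots+P_n$ in $Y(k)$ on which $\Gal(\kbar/k')$ acts through the whole of
$\Sn$.
\end{itemize}
Then $A$, and every surface $k$-isogenous to $A$, has property $(P_n)$.
\end{lem}

\begin{proof}
An isogeny preserves linear independence, and hence $(*)$. So it suffices to
treat $A$. Take a point as in $(*)$ and put $L=k(P_1)$. For $m\neq0$ the
points $mP_1,\dots,mP_n$ are distinct, so $mP_1$ has degree $n$. These points
are dense because $A_\kbar$ is simple. None of them lies in $A(k)$, so
$\rk A(L)>\rk A(k)$. As $L\not\subset k'$ and $k'$ is arbitrary, infinitely
many fields $L$ occur. Finally, the $k$-points $mP_1+\dots+mP_n$ are dense in
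$Y$, which is birational to $X$.
\end{proof}

\begin{lem}\label{squarefree}
A surface of type $(1,d)$ is $k$-isogenous to one of type $(1,d_0)$, where
$d_0$ is the squarefree part of $d$.
\end{lem}

\begin{proof}
The polarization attached to $H$ is defined over $k$ and has kernel
$(\Z/d\Z)^2$. Suppose that $p^2\mid d$. The $p$-torsion $N$ of this kernel is
Galois stable, and it is isotropic for the commutator pairing. Hence $H$
descends to a class of square $2d/p^2$ on $A/N$. So $A/N$ is of type $(1,d')$
with $d/d'$ a square greater than $1$, and we conclude by induction.
\end{proof}

Generating points will come from the following proposition. Its first step is
Mumford's argument with holomorphic $2$-forms \cite{Mu}.

\begin{prop}\label{lagrangian}
Let $\Lambda\subset X$ be a subvariety which is birational over $k$ to
$\P^{n-1}$, and on which $\pi$ is finite. Then $Y(k)$ contains a generating
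point.
\end{prop}

\begin{proof}
Let $T$ be an irreducible component over $\kbar$ of the inverse image of
$\pi(\Lambda)$ in $B$, and let $G\subset\Sn$ be its stabilizer. Then
$\dim T=n-1$, and $T/G$ is birational to $\pi(\Lambda)$.

Let $\omega_A\neq0$ be a regular $2$-form on $A$, and let $\omega$ be the sum
of its pull-backs by the $n$ projections $B\to A$. The form $\omega|_T$ is
$G$-invariant, so it comes from a rational $2$-form on $\pi(\Lambda)$. That
form is regular on a smooth projective model, because its pull-back to a
resolution of $T$ is regular. Since $\pi(\Lambda)$ is unirational, we get
$\omega|_T=0$.

An abelian subvariety $B_1\subset B_\kbar$ has tangent space
$\operatorname{Lie}A_\kbar\otimes_\Q W$ for some subspace
$W\subset Q\otimes\Q$. On it $\omega$ is the tensor product of $\omega_A$ with
the standard inner product of $W$, and so is non-degenerate. If $T$ lies in a
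translate of $B_1$, it follows that $n-1=\dim T\leq\dim W$, so that $B_1=B$.

Put $F=k(\Lambda)$. The generic point of $\Lambda$ gives a point of $Y(F)$,
which lifts to $(x_1,\dots,x_n)\in B(M)$ for a finite Galois extension $M/F$.
By the last paragraph, $x_1,\dots,x_{n-1}$ are independent in $A(M)$. We now
apply Hilbert's irreducibility theorem to $M/F$, and N\'eron's specialization
theorem \cite[\S11.1]{Se} to the Weil restriction of $A$ from $M$ to $F$. For
$\lambda\in\Lambda(k)$ outside a thin set, $M$ specializes to a field
$M_\lambda$ and the map $A(M)\to A(M_\lambda)$ is injective. Such $\lambda$
exist because $\Lambda$ is rational, and $\pi(\lambda)$ is then generating.
\end{proof}

\section{A Second Kummer Structure}

We have $\NS(X_\kbar)=\Z h\oplus\Z e$. Here $h$ is induced by $H$ and is the
pull-back of an ample class on $Y$, while $2e=[D]$. The two classes are
orthogonal for the Beauville--Bogomolov form $q$, with $q(h)=2d$ and
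$q(e)=-2n$. The Galois group fixes both. The class $h$ spans a boundary ray of
the nef cone and of the movable cone, and $h-\varepsilon e$ is ample for small
$\varepsilon>0$.

A \emph{Mukai vector} is a triple $u=(r,aH,s)$ with $r,a,s\in\Z$. The pairing
is
\[
\langle u,u'\rangle=2daa'-rs'-r's,
\]
and we write $u^2=\langle u,u\rangle$. Let $v=(1,0,-n)$. The lattice
$\NS(X_\kbar)$ is identified with $v^\perp$, the classes $h$ and $e$
corresponding up to sign to $(0,H,0)$ and $(1,0,n)$. For $u=(r,aH,s)$ put
$t=nr+s$. Then
\begin{equation}\label{norm}
\langle v,u\rangle=nr-s,\qquad
\langle v,u\rangle^2-2n\,u^2=t^2-4nd\,a^2 .
\end{equation}
When the last quantity is positive, the vectors $(r,\pm aH,s)$ are orthogonal
to the two rays of the positive cone spanned by
\begin{equation}\label{slope}
h\pm\frac{2da}{t}\,e .
\end{equation}

We use the following results of Yoshioka \cite{Yo}; see also \cite{YY}. They
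are proved over $\C$, and so hold over $\kbar$.

\begin{thm}[Yoshioka]\label{yoshioka}
\leavevmode
\begin{enumerate}
\item The ample cone of $X_\kbar$ is a chamber of the positive cone for the
walls $u^\perp$, where $u\notin\Q v$ satisfies $u^2\geq0$, $(v-u)^2\geq0$ and
$\langle u,v-u\rangle>0$.
\item The interior of the movable cone is a chamber of the positive cone for
the walls $w^\perp$, where $w^2=0$ and $\langle v,w\rangle\in\{1,2\}$.
\item Suppose that a boundary ray of the movable cone lies in $w^\perp$, with
$w^2=0$ and $\langle v,w\rangle=1$. Then there are an abelian surface $A'$
isogenous to $A_\kbar$ and a birational map
$X_\kbar\dashrightarrow K_{n-1}(A')$ such that the ray is spanned by the
pull-back of an ample class on $Y(A')$.
\end{enumerate}
\end{thm}

Let $\xi$ span the boundary ray of the movable cone other than that of $h$. We
say that $X$ has a \emph{second Kummer structure} if this ray is as in (3).

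\begin{lem}\label{pell}
If $(n,d)$ is admissible, then $X$ has a second Kummer structure.
\end{lem}

\begin{proof}
Choose $x,y>0$ with $x^2-ndy^2=1$. The vectors $w=(-dy^2,\pm xyH,-x^2)$
satisfy $w^2=0$ and $\langle v,w\rangle=1$. By \eqref{slope} they define walls
on both sides of $h$. So $\xi$ lies in the open positive cone, on a wall
$w^\perp$ as in Theorem~\ref{yoshioka}(2).

Suppose that this $w=(r,aH,s)$ has $\langle v,w\rangle=2$. Then $t=2x'$ is
even, and \eqref{norm} gives $x'^2-nda^2=1$. By admissibility $a$ is even, so
$x'$ is odd. Hence $nr=x'+1$ and $s=x'-1$ are even. As $n$ is odd, $w/2$ is a
Mukai vector. It defines the same wall, and $\langle v,w/2\rangle=1$.
\end{proof}

\begin{lem}\label{isom}
Let $A_1,A_2$ be abelian surfaces over $\kbar$. Every isomorphism
$Y(A_1)\to Y(A_2)$ is induced by $x\mapsto f(x)+c$, for a unique pair
consisting of an isomorphism $f:A_1\to A_2$ and a point $c\in A_2[n]$.
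\end{lem}

\begin{proof}
We may work over $\C$. Write $B_i=B(A_i)$. The group $\Sn$ acts freely on
$B_i$ outside the diagonals, which have codimension two. So the smooth locus
of $Y(A_i)$ has fundamental group $H_1(B_i,\Z)\rtimes\Sn$. In this group,
$H_1(B_i,\Z)$ is the set of elements with finitely many conjugates. The given
isomorphism therefore lifts to a birational map from $B_1$ to $B_2$, which is
necessarily an isomorphism of varieties.

The lift normalizes $\Sn$. As $n$ is odd, every automorphism of $\Sn$ is
inner, and $\Sn$ has trivial centre. Hence exactly one lift is
$\Sn$-equivariant. It sends $0$ to a fixed point of $\Sn$, that is, to
$(c,\dots,c)$ with $nc=0$. Its linear part lies in
\[
\Hom(A_1,A_2)\otimes\End_{\Sn}(Q)=\Hom(A_1,A_2),
\]
because $Q\otimes\Q$ is absolutely irreducible.
\end{proof}

\begin{prop}\label{descent}
Suppose that $X$ has a second Kummer structure. Then the surface $A'$ and the
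birational map $\Phi:X\dashrightarrow K_{n-1}(A')$ attached to $\xi$ can be
chosen to be defined over $k$. The map $\Phi$ does not send $D$ to the
Hilbert--Chow divisor $D'$ of $K_{n-1}(A')$.
\end{prop}

\begin{proof}
Start with $A'$ and $\Phi$ over $\kbar$. Since $\xi$ is Galois invariant, we
may scale it to be the class of a line bundle $\mathcal L$ on $X$. A
birational map between smooth projective varieties with trivial canonical
class is an isomorphism in codimension one. Therefore
\[
Y_0=\operatorname{Proj}\bigoplus_{m\geq0}H^0(X,\mathcal L^{\otimes m})
\]
is a $k$-variety, birational to $X$ over $k$, with
$Y_{0,\kbar}\cong Y(A')$.

As $\iota$ fixes $\xi$, it induces a non-trivial involution of $Y_0$, defined
over $k$. We have $\End(A')=\Z$, so by Lemma~\ref{isom} this involution is
given on $Y(A')$ by $x\mapsto\pm x+c$ with $c\in A'[n]$. The group $A'[n]$ has
odd order, so the sign is minus. After changing the identification by the
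translation by $c/2\in A'[n]$, we may assume that $c=0$.

For $\sigma\in\Gal(\kbar/k)$, the $k$-structure of $Y_0$ gives an isomorphism
$Y({}^\sigma\!A')\to Y(A')$. It is induced by a unique map
$x\mapsto f_\sigma(x)+c_\sigma$. It commutes with $-1$, because $\iota$ is
defined over $k$. So $c_\sigma=-c_\sigma$, and hence $c_\sigma=0$. By
uniqueness, the $f_\sigma$ form a descent datum on $A'$. Thus $A'$ has a model
over $k$ for which $Y(A')\cong Y_0$, and $\Phi$ is then defined over $k$.

Finally $q(\xi,\Phi^*D')=0$, whereas $q(\xi,D)\neq0$.
\end{proof}

\begin{cor}\label{nef}
If $X$ has a second Kummer structure and $\xi$ is nef, then $Y(k)$ contains a
generating point.
\end{cor}

\begin{proof}
The nef and movable cones of $X$ now coincide. So $\Phi$ pulls back an ample
class to an ample class, and is an isomorphism. Let $\Lambda\subset X$
correspond to the locus of subschemes of $A'$ supported at the origin. By
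Brian\c con's theorem \cite{Br} it is geometrically irreducible of dimension
$n-1$. It is rational over $k$: if $z_1,z_2$ are local parameters at the
origin, it contains the affine space of ideals
\[
(z_2-a_1z_1-\dots-a_{n-1}z_1^{n-1},\ z_1^n).
\]
The class $\xi$ is trivial on $\Lambda$, and $h+\xi$ is ample. Hence $h$ is
ample on $\Lambda$, and $\pi$ is finite on it. Now apply
Proposition~\ref{lagrangian}.
\end{proof}

\section{Surfaces of Positive Rank}

In this section we prove Theorem~\ref{B}, by passing back and forth between
the two Kummer structures. The argument is analogous to the use of two
elliptic fibrations by Corvaja and Zannier \cite{CZ}. It relies on the
following form of Hilbert's irreducibility theorem.

\begin{thm}[Corvaja, Demeio, Javanpeykar, Lombardo, Zannier \cite{CDJLZ}]
\label{hit}
Let $E$ be an abelian variety over a number field $M$, and let
$\Omega\subset E(M)$ be a Zariski dense subgroup. Let $Z\to E$ be finite and
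surjective, with $Z$ normal and geometrically integral. Suppose that it has no
non-trivial \'etale subcover over $\overline M$. Then the fibre $Z_c$ is
integral for every $c$ in some coset of a subgroup of finite index in
$\Omega$.
\end{thm}

We say that $Y(A)$ has \emph{many points} if there are a finite extension
$M/k$ and a Zariski dense subgroup $\Omega\subset B(A)(M)$ whose image lies in
$Y(A)(k)$. This holds if $Y(A)(k)$ contains a generating point. It also holds
if $A(k)$ is infinite, with $\Omega=B(A)(k)$.

\begin{prop}\label{exchange}
Let $A_1,A_2$ be abelian surfaces over $k$ of geometric Picard number one.
Suppose that there is a $k$-birational map
$K_{n-1}(A_1)\dashrightarrow K_{n-1}(A_2)$ under which the Hilbert--Chow
divisors $D_1,D_2$ do not correspond. If $Y(A_1)$ has many points, then $A_2$
satisfies $(*)$.
\end{prop}

\begin{proof}
Write $B_i=B(A_i)$. Identify the function fields of the two Kummer varieties,
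and also their prime divisors. The fields $\kbar(B_1)$ and $\kbar(B_2)$ are
$\Sn$-extensions of the common function field over $\kbar$. Their intersection
is unramified at $D_2$, since it lies in $\kbar(B_1)$. As a subfield of
$\kbar(B_2)$ it is therefore fixed by every transposition. Hence the two
extensions are linearly disjoint.

Let $Z$ be the normalization of $B_1$ in the compositum $k(B_1)k(B_2)$. It is
a geometrically integral $\Sn$-cover of $B_1$. The divisor $D_2$ is not
contracted in $Y(A_1)$, so some prime divisor of $B_1$ lies above it, and is
unramified over it. The inertia of $Z\to B_1$ at this divisor is generated by
a transposition. The conjugates of a transposition generate $\Sn$, so
$Z\to B_1$ has no non-trivial \'etale subcover over $\kbar$.

Let $\Omega\subset B_1(M)$ be as in the definition, and let $k'/k$ be finite.
Theorem~\ref{hit}, applied over $Mk'$, gives a Zariski dense set of
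$c\in\Omega$ for which $Z_c$ is integral. For $c$ outside a proper closed
subset, the image of $c$ in $Y(A_1)(k)$ corresponds to a point
\[
y_c=P_1+\dots+P_n\in Y(A_2)(k)
\]
with distinct $P_i$, and $Z_c$ is the fibre of $B_2$ above $y_c$, extended to
$Mk'$. Thus $\Gal(\kbar/k')$ permutes the $P_i$ through the whole of $\Sn$.

The points $y_c$ are Zariski dense in $Y(A_2)$, and $A_2$ has only finitely
many torsion points of degree $n$. So we may choose $c$ with $P_1$ of infinite
order. The linear relations among the $P_i$ then span a proper
$\Sn$-submodule of $\Q^n$ containing $(1,\dots,1)$. It must be the line
through this vector, and so $y_c$ is generating.
\end{proof}

\begin{cor}\label{twice}
If $X$ has a second Kummer structure and $Y(A)$ has many points, then $A$
satisfies $(*)$.
\end{cor}

\begin{proof}
Take $A'$ from Proposition~\ref{descent}. Proposition~\ref{exchange} for the
pair $(A,A')$ gives a generating point of $Y(A')(k)$, so $Y(A')$ has many
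points. Now apply the proposition to the pair $(A',A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
If $(n,d)$ is admissible, combine Lemma~\ref{pell}, Corollary~\ref{twice} and
Lemma~\ref{criterion}. If $d_0$ is even, then $nd_0\equiv2\bmod4$, so
$(n,d_0)$ is admissible for all odd $n\geq 3$. We then apply the same results
to the isogenous surface given by Lemma~\ref{squarefree}.
\end{proof}

\section{Cubic Points}

Now let $n=3$, so that $X$ is a fourfold. To prove Theorem~\ref{A} we must
find a generating point when $\xi$ is not nef.

\begin{prop}\label{plane}
Suppose that the second boundary ray of the nef cone of $X$ lies in the
interior of the movable cone. Then $X$ contains a subvariety isomorphic to
$\P^2_k$ on which $\pi$ is finite.
\end{prop}

\begin{proof}
By Theorem~\ref{yoshioka}(1) the ray is spanned by an integral class $\eta$.
It is nef and big but not ample, so by the base point free theorem it defines
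a non-trivial birational contraction. A contracted prime divisor $E$ would
satisfy $\eta^3\cdot E=0$, and hence $q(\eta,E)=0$. This is impossible, since
$q(\,\cdot\,,E)$ is a non-zero linear form which is non-negative on the
movable cone. Thus the contraction is small.

By the theorem of Wierzba and Wi\'sniewski \cite{WW} on small contractions of
symplectic fourfolds, the exceptional locus over $\kbar$ is a disjoint union
of Lagrangian planes $P\cong\P^2$. Each has normal bundle $\Omega^1_P$, so
$[P]^2=3$. Let $\mathcal P$ be the finite set of these planes. The
translations by $A[3]$, the involution $\iota$ and the Galois group all fix
$\eta$, and so act on $\mathcal P$.

We claim that $A[3]$ acts transitively. By Hassett and Tschinkel \cite{HT},
$H^4(X_\C,\Q)$ is the direct sum of $\operatorname{Sym}^2H^2(X_\C,\Q)$ and an
$80$-dimensional space. The latter is spanned by the differences of the
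classes of $81$ surfaces which $A[3]$ permutes simply transitively. Hence
\[
H^4(X_\C,\Q)^{A[3]}=\operatorname{Sym}^2H^2(X_\C,\Q).
\]
The intersection form is non-degenerate on the invariants. So an invariant
class is determined by its products with the classes $\alpha\beta$, where
$\alpha,\beta\in H^2$. If $\ell$ is a line in $P\in\mathcal P$, then
\[
[P]\cdot\alpha\beta=(\alpha\cdot\ell)(\beta\cdot\ell).
\]
All these lines are orthogonal to $\eta$, so their classes are proportional.
Suppose there were two distinct orbits, and let $c_1,c_2$ be the sums of the
classes of the planes in each. Then $c_1$ and $c_2$ would be proportional.
But $c_1^2>0$ and $c_2^2>0$, while $c_1\cdot c_2=0$ because the planes are
disjoint. This contradiction proves the claim.

Thus $\mathcal P$ is a principal homogeneous space under a quotient of $A[3]$,
and $\iota$ acts on it by a map of the form $x\mapsto -x+c$. Such a map has
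exactly one fixed point $P$. The Galois action commutes with $\iota$, so $P$
is defined over $k$.

The fixed locus of the symplectic involution $\iota$ is a union of proper
symplectic submanifolds, and therefore does not contain $P$. So $\iota$ is a
non-trivial involution of $P_\kbar\cong\P^2$, and it has exactly one isolated
fixed point there. This point is rational over $k$, whence $P\cong\P^2_k$.
Finally, $\eta$ is trivial on $P$ and $h+\eta$ is ample, so $\pi$ is finite on
$P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $(3,d)$ be admissible. By Lemma~\ref{pell}, $X$ has a second Kummer
structure. If $\xi$ is nef, then $Y(k)$ contains a generating point by
Corollary~\ref{nef}. If not, it contains one by Propositions~\ref{plane}
and~\ref{lagrangian}. In both cases Corollary~\ref{twice} gives $(*)$, and
Lemma~\ref{criterion} gives $(P_3)$ for the whole isogeny class of $A$.

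If $d_0\equiv2,3\bmod4$, then $3d_0\equiv2,1\bmod4$, and $3d_0$ is a square
only for $d_0=3$. The second assertion now follows from
Lemma~\ref{squarefree}.
\end{proof}

\begin{rem}
Both cases of the proof occur. For $d=2$ the vector $(1,H,2)$ gives
$\xi=h-\frac45e$, which is nef. For $d=6$ we have $\xi=h-\frac{24}{17}e$, and
the vector $(2,H,3)$ gives an earlier wall at $h-\frac43e$. The theorem also
applies to some $d\equiv1\bmod4$. For $d=13$ the fundamental solution is
$25^2-39\cdot4^2=1$.
\end{rem}

\section{An Example -- Surfaces of Type $(1,j(nj+1))$}

For $n>3$ we have no substitute for Proposition~\ref{plane}. We finish with a
family of polarization types for which none is needed.

\begin{proof}[Proof of Theorem~\ref{C}]
Put $m=2nj+1$, so that $4nd=m^2-1$. The vector
\[
w=(-j,\,H,\,-nj-1)
\]
satisfies $w^2=0$ and $\langle v,w\rangle=1$, and it has $|a/t|=1/m$. By
\eqref{slope}, the class $h-(2d/m)e$ lies on a wall of the kind occurring in
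Theorem~\ref{yoshioka}(3). We show that no wall lies strictly between this
class and $h$.

Let $u$ define a wall as in Theorem~\ref{yoshioka}(1). These walls include
those of part (2). The integers $\langle v,u\rangle$ and
$\langle v,v-u\rangle$ are positive with sum $2n$. Replacing $u$ by $v-u$ if
necessary, we may assume that $\langle v,u\rangle\leq n$. Then \eqref{norm}
gives
\[
t^2-(m^2-1)a^2\leq n^2 .
\]
If the wall lay strictly between the two classes, we would have $a\neq0$ and
$|t|\geq m|a|+1$. But then
\[
t^2-(m^2-1)a^2\geq a^2+2m|a|+1\geq 4nj+4>n^2,
\]
a contradiction.

Hence $\xi$ is proportional to $h-(2d/m)e$ and is nef, and $X$ has a second
Kummer structure. The theorem follows from Corollary~\ref{nef},
Corollary~\ref{twice} and Lemma~\ref{criterion}.
\end{proof}

For instance, quintic points are Zariski dense on every surface of geometric
Picard number one and type $(1,22)$ over any number field. The same holds for
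points of degree seven and type $(1,30)$.

\begin{thebibliography}{BFGPRV}

\bibitem[Be]{Be} A.~Beauville, \emph{Vari\'et\'es k\"ahl\'eriennes dont la
premi\`ere classe de Chern est nulle}, J. Differential Geom. \textbf{18}
(1983).

\bibitem[BFGPRV]{BFGPRV} J.~Berg, Y.~Fu, E.~Gazaki, M.~Porzio, J.~Rawson and
I.~Vogt, \emph{Density of algebraic points on products of curves}, preprint
(2025).

\bibitem[Br]{Br} J.~Brian\c con, \emph{Description de
$\mathrm{Hilb}^n\C\{x,y\}$}, Invent. Math. \textbf{41} (1977).

\bibitem[CDJLZ]{CDJLZ} P.~Corvaja, J.~L.~Demeio, A.~Javanpeykar, D.~Lombardo
and U.~Zannier, \emph{On the distribution of rational points on ramified
covers of abelian varieties}, Compos. Math. \textbf{158} (2022).

\bibitem[CZ]{CZ} P.~Corvaja and U.~Zannier, \emph{On the Hilbert property and
the fundamental group of algebraic varieties}, Math. Z. \textbf{286} (2017).

\bibitem[FKK]{FKK} J.~Fearnley, H.~Kisilevsky and M.~Kuwata, \emph{Vanishing
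and non-vanishing Dirichlet twists of $L$-functions of elliptic curves},
J. London Math. Soc. (2) \textbf{86} (2012).

\bibitem[HT]{HT} B.~Hassett and Y.~Tschinkel, \emph{Hodge theory and
Lagrangian planes on generalized Kummer fourfolds}, Mosc. Math. J. \textbf{13}
(2013).

\bibitem[KLM]{KLM} A.~L.~Knutsen, M.~Lelli-Chiesa and G.~Mongardi,
\emph{Severi varieties and Brill--Noether theory of curves on abelian
surfaces}, J. Reine Angew. Math. \textbf{749} (2019).

\bibitem[LT]{LT} R.~J.~Lemke Oliver and F.~Thorne, \emph{Rank growth of
elliptic curves in non-abelian extensions}, Int. Math. Res. Not. (2021).

\bibitem[Mo]{Mo} A.~Mori, \emph{Nef cone of a generalized Kummer $4$-fold},
Hokkaido Math. J. \textbf{50} (2021).

\bibitem[Mu]{Mu} D.~Mumford, \emph{Rational equivalence of $0$-cycles on
surfaces}, J. Math. Kyoto Univ. \textbf{9} (1969).

\bibitem[Se]{Se} J.-P.~Serre, \emph{Lectures on the Mordell--Weil theorem},
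Vieweg, 1989.

\bibitem[VV]{VV} B.~Viray and I.~Vogt, \emph{Isolated and parameterized points
on curves}, preprint (2024).

\bibitem[WW]{WW} J.~Wierzba and J.~A.~Wi\'sniewski, \emph{Small contractions
of symplectic $4$-folds}, Duke Math. J. \textbf{120} (2003).

\bibitem[YY]{YY} S.~Yanagida and K.~Yoshioka, \emph{Semi-homogeneous sheaves,
Fourier--Mukai transforms and moduli of stable sheaves on abelian surfaces},
J. Reine Angew. Math. \textbf{684} (2013).

\bibitem[Yo]{Yo} K.~Yoshioka, \emph{Bridgeland's stability and the positive
cone of the moduli spaces of stable objects on an abelian surface}, Adv. Stud.
Pure Math. \textbf{69} (2016).

\end{thebibliography}

\end{document}
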